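\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\per}{^{\mathrm{per}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
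\DeclareMathOperator{\supp}{supp}

\title[Optimal decay of time-reversal symmetric Wannier functions]{Optimal decay of Wannier functions in time-reversal symmetric topological insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A periodic insulator with fermionic time-reversal symmetry and a non-zero $\Z_2$ invariant has no exponentially localized Wannier basis made of Kramers pairs. We determine how well such a basis can be localized, in every dimension $d$ and for any number of bands. The answer is governed by one topological invariant $\kappa$ of the Bloch bundle. If $\kappa$ is finite, there is a symmetric Wannier basis with decay $|x|^{-(d+\kappa)/2}$, and every symmetric Wannier basis has mass at least $c_dR^{-\kappa}$ beyond distance $R$, for all large $R$.

For $\Z_2$ insulators we find $\kappa=\min\{d,4\}$. The optimal decay is therefore $|x|^{-2}$ for $d=2$ and $|x|^{-3}$ for $d=3$. In particular, three-dimensional topological insulators have Kramers-paired Wannier functions of finite spread. With the symmetry constraint dropped, the same proof gives the optimal decay for every Bloch bundle in every dimension.
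\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topological insulators with fermionic time-reversal symmetry (TRS) are distinguished from ordinary insulators by the $\Z_2$ indices of Fu, Kane and Mele \cite{FK,FKM}. These indices can be seen in position space. A \emph{Wannier basis} is an orthonormal basis of the occupied states formed by the lattice translates of finitely many functions, and it is \emph{symmetric} if time reversal arranges these functions in Kramers pairs. After the Bloch--Floquet transform it becomes a \emph{Bloch frame}, that is, an orthonormal basis of the occupied space $\Ran P(k)$ for each crystal momentum $k$. Decay of the Wannier functions corresponds to regularity of the frame.

Cornean, Monaco and Teufel \cite{CMT} constructed continuous periodic Bloch frames for TRS insulators in dimension $d\le2$. They showed that these can be chosen symmetric for $d=1$, and for $d=2$ exactly when the $\Z_2$ index vanishes. The corresponding statement for $d=3$ is in \cite{FMP,CM}. These theorems give exponentially localized symmetric Wannier functions in the trivial phase. In the topological phase they exclude continuous symmetric frames, but leave open how much decay survives.

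The goal of this paper is to answer that question, with no restriction on the dimension or on the number $m$ of bands. We divide the Brillouin torus into $2^d$ cubes centred at the time-reversal invariant momenta (TRIMs), and let $\kappa$ be the dimension of the first skeleton of this subdivision that carries no continuous symmetric frame. We prove that the optimal decay of symmetric Wannier functions is exactly $|x|^{-(d+\kappa)/2}$, with no logarithmic loss (Theorem~\ref{thm:main}). We then compute $\kappa$ (Theorem~\ref{thm:kappa}).

The value of $\kappa$ is not the obvious one. The $\Z_2$ indices are attached to two-dimensional tori, as Chern numbers are, and a non-zero Chern number rules out a finite second moment for both $d=2$ and $d=3$ \cite{MPPT}. For $\Z_2$ insulators, however, $\kappa=\min\{d,4\}$. In dimension three all singularities of a symmetric frame can be pushed into the eight TRIMs, for weak as well as strong topological insulators. The resulting Wannier functions have finite moments of every order less than $3$. So the criterion ``finite spread implies trivial topology'' holds for symmetric Wannier bases in dimension two and fails in dimension three.

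The proof has three ingredients:
\begin{itemize}
\item if a frame has a small Fourier tail at a single scale, its truncation yields a continuous frame on a suitably placed $\kappa$-skeleton, which is impossible;
\item parallel transport extends a frame from the $(\kappa-1)$-skeleton to the complement of a union of subtori of codimension $\kappa$;
\item a scalar gauge transformation, built from signs chosen by discrepancy theory, spreads the Fourier coefficients of this frame evenly over all directions.
\end{itemize}
Section~\ref{sec:main} contains the statements and Section~\ref{sec:gen} the general tools. The lower bound is proved in Section~\ref{sec:lower} and the optimal frames are constructed in Section~\ref{sec:upper}. In Section~\ref{sec:kappa} we compute $\kappa$. The lemma on signs is proved in Appendix~\ref{sec:signs}.

\subsection{Comparison with the literature}

Besides \cite{CMT,FMP,CM}, the obstruction to symmetric frames is studied in \cite{SV}, and in \cite{DG}, where Bloch bundles with fermionic TRS are classified for $d\le4$. Periodic frames in $d=4$ are treated in \cite{MR}. We are not aware of an earlier determination of the optimal decay of symmetric Wannier bases in a $\Z_2$ phase.

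Sharp results are known for Chern insulators with $d\le3$, where no symmetry is imposed. Monaco, Panati, Pisante and Teufel \cite{MPPT} proved that all moments of order less than $2$ can be finite and that the second cannot. The rate $|x|^{-2}$ for $d=2$, predicted by Thouless \cite{Th}, is obtained in \cite{LDLK,BTY1}. For $d=3$, Becker, Tao and Yang obtained $|x|^{-7/3}$ in \cite{BTY1} and recently the optimal rate $|x|^{-5/2}$ in \cite{BTY2}. The latter paper is the closest to our upper bound. It also corrects a singular frame by a phase, using helical vortex lines and an oscillatory integral estimate specific to three dimensions. The rates $2$ and $5/2$ are the cases $\kappa=2$, $d=2,3$ of the non-symmetric version of our theorem.

Several of our tools are borrowed. Restricting to generic skeleta, and placing singularities on the dual skeleton, are standard devices for Sobolev maps between manifolds \cite{HL}. Flattening a Fourier series by a choice of signs goes back in this form to Spencer \cite{Sp}, and we use the partial colouring lemma of Lovett and Meka \cite{LM}. The decomposition of the $K$-theory of the torus into strong and weak invariants is the one used by Kitaev \cite{Ki}. Splitting and cancellation results like Lemmas~\ref{lem:split} and~\ref{lem:stable} appear in \cite{DG,Me}.

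\section{Statement of the problem and main results}\label{sec:main}

\subsection{Statement of the problem}

Let $\Hi$ be a separable Hilbert space and $\T^d=\R^d/\Z^d$. We write $|\cdot|$ for the maximum norm on $\R^d$, and use the corresponding distance on $\T^d$. Linear maps carry the operator norm, and $\widehat f(n)=\int_{\T^d}\eu^{-2\pi\iu k\cdot n}f(k)\,\di k$. The TRIMs are the points of $\{0,1/2\}^d$. A set $Y\subset\T^d$ is \emph{invariant} if $-Y=Y$.

\begin{assumption}\label{ass}
The orthogonal projectors $\{P(k)\}_{k\in\R^d}$ on $\Hi$ have finite rank $m\ge1$, and:
\begin{itemize}
\item[(P$_1$)] $k\mapsto P(k)$ is real analytic;
\item[(P$_2$)] $k\mapsto P(k)$ is $\Z^d$-periodic;
\item[(P$_3$)] $P(-k)=\theta P(k)\theta^{-1}$ for an antiunitary operator $\theta$ with $\theta^2=-\Id$.
\end{itemize}
\end{assumption}

Under (P$_3$) the rank $m$ is even. Let $J$ be the antiunitary operator on $\C^m$ with $Je_{2a-1}=e_{2a}$ and $Je_{2a}=-e_{2a-1}$.

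\begin{definition}
A \emph{frame at $k$} is a linear isometry $\Xi(k)\colon\C^m\to\Hi$ with range $\Ran P(k)$. We put $\Xi_a(k)=\Xi(k)e_a$. A \emph{Bloch frame} is a measurable map $\Xi$ on $\T^d$ which is a frame at almost every $k$. A Bloch frame, or a continuous frame on an invariant set, is \emph{symmetric} if
\begin{equation}\label{eq:sym}
\Xi(-k)=\theta\,\Xi(k)\,J^{-1}
\end{equation}
almost everywhere, respectively everywhere on that set. The \emph{tail} of a Bloch frame is
\[
\tau_\Xi(R)=\sum_{|n|>R}\ \sum_{a=1}^m\norm{\widehat\Xi_a(n)}^2 .
\]
\end{definition}

Condition \eqref{eq:sym} is the one in \cite{CMT}, with the reshuffling matrix in normal form.

\begin{problem}\label{pb}
Find the fastest possible decay of $\widehat\Xi(n)$ among all symmetric Bloch frames.
\end{problem}

We treat at the same time the \emph{periodic problem}, in which (P$_3$) is not assumed and \eqref{eq:sym} is not required.

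For $0\le p\le d$ and $I\subset\{1,\dots,d\}$ let
\[
X_p=\{k\in\T^d: k_i=\pm\tfrac14\text{ for at least $d-p$ indices }i\},\qquad
\T_I=\{k\in\T^d:k_i=0\text{ for }i\notin I\}.
\]
Thus $X_p$ is the $p$-skeleton of the subdivision of $\T^d$ into cubes centred at the TRIMs, and $X_d=\T^d$. For $p<d$ the involution $k\mapsto-k$ permutes the cells of $X_p$ freely.

\begin{definition}\label{def:kappa}
With the convention $\min\emptyset=\infty$, set
\begin{align*}
\kappa&=\min\{p:\text{there is no continuous symmetric frame on }X_p\},\\
\nu&=\min\{|I|:\text{there is no continuous symmetric frame on }\T_I\}.
\end{align*}
Deleting the word ``symmetric'' defines $\kappa\per$ and $\nu\per$.
\end{definition}

These numbers lie in $\{1,\dots,d\}\cup\{\infty\}$. They depend only on the \emph{Bloch bundle} $E$, whose fibres are the spaces $\Ran P(k)$, together with the action of $\theta$.

\subsection{Main results}

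The first theorem solves Problem~\ref{pb}.

\begin{theorem}\label{thm:main}
Let $P$ satisfy Assumption~\ref{ass}, with $d$ and $m$ arbitrary.
\begin{enumerate}
\item If $\kappa=\infty$, there is a real analytic symmetric Bloch frame. Its Fourier coefficients decay exponentially.
\item If $\kappa<\infty$, there is a symmetric Bloch frame, smooth outside a finite union of subtori of codimension $\kappa$, such that
\begin{equation}\label{eq:upper}
\norm{\widehat\Xi(n)}\le C(1+|n|)^{-(d+\kappa)/2},\qquad n\in\Z^d.
\end{equation}
\item If $\kappa<\infty$, every symmetric Bloch frame satisfies
\begin{equation}\label{eq:lower}
\tau_\Xi(R)\ge c_d\,R^{-\kappa}\qquad\text{for all integers }R\ge R_0,
\end{equation}
where $c_d>0$ depends only on $d$, and $R_0$ depends only on $P$.
\end{enumerate}
The same statements hold for the periodic problem, with $\kappa\per$ in place of $\kappa$.
\end{theorem}

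The two bounds match, since \eqref{eq:upper} gives $\tau_\Xi(R)\le C'R^{-\kappa}$. In particular, for $\kappa<\infty$, no symmetric frame has $\norm{\widehat\Xi(n)}=o(|n|^{-(d+\kappa)/2})$, and there is one in the Sobolev space $H^s$ if and only if $s<\kappa/2$. Part (1) is known (see \cite{CMT}) and is included for completeness.

The second theorem evaluates the exponent.

\begin{theorem}\label{thm:kappa}
\leavevmode
\begin{enumerate}
\item Let $P$ satisfy \textup{(P$_1$)} and \textup{(P$_2$)}. Then $\kappa\per=\nu\per$. If $c_\ell(E)$ is the first non-zero Chern class of positive degree, then $\kappa\per=2\ell$.
\item Let $P$ satisfy Assumption~\ref{ass}. Then $\kappa=\infty$ if $\nu=\infty$, and $\nu\le\kappa\le d$ otherwise. If $\nu\le2m$, then $\nu\equiv0,2,3$ or $4\pmod 8$ and
\begin{equation}\label{eq:formula}
\kappa=\min\bigl\{d,\ 4\lceil\nu/4\rceil\bigr\}.
\end{equation}
\end{enumerate}
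\end{theorem}

Part (2) determines $\kappa$ whenever $d\le2m+1$, and so for every rank when $d\le5$. In the remaining range $2m<\nu<d$ we have no closed formula for $\kappa$. Theorem~\ref{thm:main} is still sharp there, with $\kappa$ given by Definition~\ref{def:kappa}.

\subsection{Relation with Wannier bases}

We write the one-particle space as $\ell^2(\Z^d;\Hi)$. For a continuum spin-$1/2$ model $\Hi=L^2([0,1)^d;\C^2)$, and $\norm{w(n)}$ is the $L^2$ norm of $w$ on the cell $n+[0,1)^d$. Time reversal acts by $(\Theta w)(n)=\theta w(n)$.

Let $\Pi$ be a periodic projector, such as the spectral projector onto an isolated group of bands. Suppose that its fibres under the transform $w\mapsto\sum_n\eu^{2\pi\iu k\cdot n}w(n)$ satisfy Assumption~\ref{ass}. The translates of $w_1,\dots,w_m$ are an orthonormal basis of $\Ran\Pi$ exactly when $w_a=\widehat\Xi_a$ for a Bloch frame $\Xi$. Condition \eqref{eq:sym} then reads $w_{2a}=\Theta w_{2a-1}$, and we speak of a \emph{symmetric Wannier basis}.

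An \emph{invariant plane} is a translate of some $\T_I$, $|I|=2$, by a TRIM. For $d=2,3$, an insulator is $\Z_2$ non-trivial precisely when its Fu--Kane index is non-zero on some invariant plane.

\begin{theorem}\label{thm:wannier}
Let $d\ge2$, and suppose that the Fu--Kane index of $P$ is non-zero on some invariant plane. Then $\kappa=\min\{d,4\}$, and the following hold.
\begin{enumerate}
\item There is a symmetric Wannier basis with
\[
\norm{w_a(n)}\le C\begin{cases}(1+|n|)^{-d}&\text{if }d\le4,\\ (1+|n|)^{-(d+4)/2}&\text{if }d\ge4.\end{cases}
\]
If $d\le4$, all but one of its Kramers pairs can be taken exponentially localized.
\item For $s>0$, a symmetric Wannier basis with $\sum_{a,n}|n|^{2s}\norm{w_a(n)}^2<\infty$ exists if and only if $2s<\min\{d,4\}$. In particular the second moment is always infinite for $d=2$, and can be made finite for $d\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
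Translating $k$ by a TRIM preserves Assumption~\ref{ass} and each $X_p$, hence also $\kappa$. So we may assume that the plane is $\T_I$. By the main theorem of \cite{CMT}, a plane with non-zero index carries no continuous symmetric frame. Thus $\nu\le2$, and \eqref{eq:formula} gives $\kappa=\min\{d,4\}$. The decay bound and part (2) now follow from Theorem~\ref{thm:main}.

Let $d\le4$. Lemma~\ref{lem:split} below gives $P=\Phi\Phi^*+P'$, where $\Phi$ is an analytic symmetric $(m-2)$-frame and $P'$ has rank two. The family $P'$ has no continuous symmetric frame on $\T^d$, because $P$ has none. Hence its invariant $\kappa$ equals $d$ by \eqref{eq:formula}. Apply Theorem~\ref{thm:main}(2) to $P'$ and adjoin $\Phi$.
\end{proof}

\begin{remark}
Suppose that $P(k)$ is smooth and periodic as a map from $\Hi$ into a Banach space $\mathcal B\subset\Hi$. Since $\Xi=P\,\Xi$, the bound \eqref{eq:upper} then holds in the norm of $\mathcal B$. For Schr\"odinger operators with smooth coefficients one can take $\mathcal B=L^\infty([0,1)^d;\C^2)$, which gives $|w_a(x)|\le C(1+|x|)^{-(d+\kappa)/2}$ for $x\in\R^d$.
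\end{remark}

\section{Symmetric Bloch frames: generalities}\label{sec:gen}

Lemmas~\ref{lem:transport} and~\ref{lem:smooth}, and Sections~\ref{sec:lower} and~\ref{sec:upper}, are written for the symmetric problem. They apply to the periodic problem once all symmetry requirements are deleted.

\subsection{Parallel transport}

For $k\in\T^d$ and $h\in\R^d$, let $U(k,h)$ be the value at $t=1$ of the solution of
\[
\partial_tU_t=[\partial_tP(k+th),P(k+th)]\,U_t,\qquad U_0=\Id.
\]
This operator is unitary, depends smoothly on $(k,h)$, and maps $\Ran P(k)$ onto $\Ran P(k+h)$; see \cite[Sec.~3.1]{CMT}. Uniqueness of solutions and (P$_3$) give $U(-k,-h)=\theta U(k,h)\theta^{-1}$. The next lemma follows at once.

\begin{lemma}\label{lem:transport}
Let $Y,Y'\subset\T^d$ be invariant, and let $h\colon Y\to\R^d$ be continuous and odd, with $k+h(k)\in Y'$ for $k\in Y$. If $\Phi$ is a continuous symmetric frame on $Y'$, then
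\[
k\longmapsto U(k,h(k))^*\,\Phi(k+h(k))
\]
is a continuous symmetric frame on $Y$.
\end{lemma}

\subsection{Smoothing}

For even $m'\le m$, an \emph{$m'$-frame} at $k$ is an isometry $\C^{m'}\to\Ran P(k)$. Symmetry is again defined by \eqref{eq:sym}. Let $u$ be a trigonometric polynomial whose values are linear maps $\C^{m'}\to\Hi$, and suppose that $u$ satisfies \eqref{eq:sym}. Then $u^*Pu$ is conjugated by $J$ under $k\mapsto-k$. Hence
\begin{equation}\label{eq:lowdin}
Pu\,(u^*Pu)^{-1/2}
\end{equation}
is a real analytic symmetric $m'$-frame on the invariant open set where $u^*Pu$ is invertible.

\begin{lemma}\label{lem:smooth}
If a closed invariant set $Y$ carries a continuous symmetric $m'$-frame, then some invariant neighbourhood of $Y$ carries a real analytic one.
\end{lemma}

\begin{proof}
Let $\Phi$ be the given frame. Choose a trigonometric polynomial $u$ with $\sup_Y\norm{u-\Phi}<1$. Replacing $u(k)$ by $\frac12(u(k)+\theta^{-1}u(-k)J)$ preserves this bound and enforces \eqref{eq:sym}. Since $\norm{Pu-\Phi}<1$ on $Y$, the map $Pu$ is injective there, and \eqref{eq:lowdin} applies.
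\end{proof}

The case $Y=\T^d$, $m'=m$ is Theorem~\ref{thm:main}(1).

\subsection{Frames in low dimensions}

We use the following elementary extension principle. Suppose that a symmetric section of a fibre bundle is given on the $(q-1)$-skeleton of a complex, and that the involution permutes the $q$-cells freely. If the fibre is $(q-1)$-connected, the section extends to one cell of each pair, and symmetry then defines it on the other.

\begin{lemma}\label{lem:split}
If $d\le4$, then $P=\Phi\Phi^*+P'$, where $\Phi$ is a real analytic symmetric $(m-2)$-frame on $\T^d$ and $P'$ satisfies Assumption~\ref{ass} with rank two.
\end{lemma}

\begin{proof}
Give $\T^d$ the cubical structure whose vertices are the TRIMs. Its cells of positive dimension are permuted freely. At each TRIM choose $(m-2)/2$ orthonormal Kramers pairs. The space $U(m)/U(2)$ of $(m-2)$-frames at a point is $4$-connected, so this choice extends to $\T^d$. Apply Lemma~\ref{lem:smooth} and set $P'=P-\Phi\Phi^*$.
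\end{proof}

The next statement is contained in Theorem~\ref{thm:kappa}. We give a direct proof, which explains the number $4$ and makes the results for $d\le4$ independent of $K$-theory.

\begin{proposition}\label{prop:four}
Under Assumption~\ref{ass}, $\kappa\ge\min\{d,4\}$.
\end{proposition}

\begin{proof}
The rank-one projectors $\bigwedge^mP(k)$ are time-reversal symmetric with respect to $\bigwedge^m\theta$, whose square is $+\Id$. In any dimension, an analytic periodic rank-one family with such a symmetry has a continuous periodic unit section $\omega$ with $\omega(-k)=(\bigwedge^m\theta)\,\omega(k)$ \cite{Ne}. Call a frame at $k$ \emph{unimodular} if $\Xi_1\wedge\dots\wedge\Xi_m=\omega(k)$. Since $\bigwedge^mJ$ fixes $e_1\wedge\dots\wedge e_m$, the map $\Xi\mapsto\theta\,\Xi J^{-1}$ sends unimodular frames at $k$ to unimodular frames at $-k$.

The unimodular frames form a bundle with $2$-connected fibre $SU(m)$. For $p<d$ all cells of $X_p$ are permuted freely. The extension principle therefore gives a symmetric frame on $X_p$ for $p=\min\{d-1,3\}$.
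\end{proof}

\section{Symmetric Bloch frames: the lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $\Xi$ be a symmetric Bloch frame and $R$ a positive integer.

\smallskip\noindent\emph{Step 1: truncation.}
Let $V_R$ be the product of $d$ de la Vall\'ee Poussin kernels. It is real and even, $\norm{V_R}_{L^1}\le3^d$, and $0\le\widehat V_R\le1$. Moreover $\widehat V_R(n)=1$ for $|n|\le R$ and $\widehat V_R(n)=0$ for $|n|\ge2R$. The trigonometric polynomial $u=V_R*\Xi$ satisfies \eqref{eq:sym}, and
\[
\sup_k\norm{u(k)}\le3^d,\qquad \norm{u-\Xi}_{L^2}^2\le\tau_\Xi(R).
\]
Put $P_R=V_R*P$ and $\delta_R=9^d\sup_k\norm{P(k)-P_R(k)}$. By (P$_1$), $\delta_R$ tends to zero exponentially. The matrix
\[
G=u^*P_Ru-\Id
\]
is a trigonometric polynomial of degree at most $6R$ in each variable. Since $\Xi^*P\,\Xi=\Id$ almost everywhere,
\begin{equation}\label{eq:G}
\norm{G}_{L^2}\le\delta_R+(3^d+1)\,\tau_\Xi(R)^{1/2}.
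\end{equation}

\smallskip\noindent\emph{Step 2: choice of a skeleton.}
For $a\in(0,1/2)^d$ let $X(a)$ be the set of $k$ such that $k_i=\pm a_i$ for at least $d-\kappa$ indices $i$. It is a union of $N=\binom d\kappa2^{d-\kappa}\le3^d$ tori of dimension $\kappa$. Add the squared $L^2$ norms of $G$ on these tori. By Fubini's theorem, the mean of this sum over $a$ is $N\norm G_{L^2}^2$. Fix $a$ for which the sum does not exceed its mean.

On each of the tori, $G$ is reproduced by convolution with a Dirichlet kernel of $L^2$ norm $(12R+1)^{\kappa/2}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sup}
\sup_{X(a)}\norm G\le3^{d/2}(13R)^{\kappa/2}\norm G_{L^2}.
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Let $R$ be so large that $\delta_R<1/2$, and suppose that the right-hand side of \eqref{eq:sup} is at most $1/2$. Then $\norm{u^*Pu-\Id}<1$ on $X(a)$, so \eqref{eq:lowdin} is a continuous symmetric frame on $X(a)$. Lemma~\ref{lem:transport}, with $h_i(k)=(a_i-\frac14)\sin2\pi k_i$, turns it into one on $X_\kappa$. This contradicts the definition of $\kappa$. By \eqref{eq:G} we conclude that
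\[
\delta_R+(3^d+1)\,\tau_\Xi(R)^{1/2}\ge\tfrac12\,3^{-d/2}(13R)^{-\kappa/2}.
\]
For $R\ge R_0(P)$ the term $\delta_R$ is at most half of the right-hand side. Since $\kappa\le d$, this proves \eqref{eq:lower} with $c_d^{-1}=16\cdot39^d(3^d+1)^2$.
\end{proof}

\section{Symmetric Bloch frames with optimal decay}\label{sec:upper}

In this section $\kappa<\infty$, and we prove Theorem~\ref{thm:main}(2). Let
\[
\Sigma=\{k\in\T^d:k_i\in\{0,\tfrac12\}\text{ for at least $\kappa$ indices }i\},\qquad D(k)=\dist(k,\Sigma).
\]
The set $\Sigma$ is a finite union of invariant subtori of codimension $\kappa$, and it contains all TRIMs. The number $D(k)\le1/4$ is the $\kappa$-th smallest of the numbers $\dist(k_i,\frac12\Z)$. Constants may depend on $P$, but never on the dyadic scales or on the signs introduced below.

\subsection{A frame with controlled singularities}

\begin{proposition}\label{prop:singular}
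There is a smooth symmetric frame $\Psi$ on $\T^d\setminus\Sigma$ such that
\begin{equation}\label{eq:symbol}
\norm{\partial^\alpha\Psi(k)}\le C_\alpha D(k)^{-|\alpha|}
\end{equation}
for every multi-index $\alpha$, where $|\alpha|$ is its length.
\end{proposition}

\begin{proof}
By the definition of $\kappa$ and Lemma~\ref{lem:smooth}, there is a smooth symmetric frame $\Phi$ near $X_{\kappa-1}$. We construct an odd displacement that moves $\T^d\setminus\Sigma$ into $X_{\kappa-1}$.

Put $s_i=\sin2\pi k_i$, and let $s_*$ be the $\kappa$-th smallest of the $|s_i|$. On $\T^d\setminus\Sigma$ define
\[
q_I=\sum_{i\in I}s_i^2,\qquad \rho=\Bigl(\sum_{|I|=\kappa}q_I^{-1}\Bigr)^{-1/2}.
\]
Since $s_*^2\le\min_Iq_I\le\kappa s_*^2$, the functions $\rho$, $s_*$ and $D$ are comparable, and $\rho\le\sqrt\kappa\,s_*$. From $|\partial^\alpha q_I|\le C_\alpha q_I^{1-|\alpha|/2}$ and $q_I\ge\rho^2$ we obtain $|\partial^\alpha\rho^{-1}|\le C_\alpha\rho^{-1-|\alpha|}$.

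Let $\chi\colon\R\to[0,1]$ be smooth and even, with $\chi=0$ on $[-\frac12,\frac12]$ and $\chi=1$ outside $(-1,1)$. Let $v$ be the odd $\frac12$-periodic function with $v(t)=\frac14-t$ on $(0,\frac12)$. Define
\[
h_i(k)=\chi\bigl(\sqrt\kappa\,s_i/\rho\bigr)\,v(k_i),\qquad k\notin\Sigma.
\]
The first factor vanishes near the jumps of $v$, so $h$ is smooth. It is also odd, and $|h|\le1/4$. Derivatives of the first factor are supported where $|s_i|\le\rho$. Hence $|\partial^\alpha h|\le C_\alpha D^{-|\alpha|}$.

At least $d-\kappa+1$ indices satisfy $|s_i|\ge s_*$. For these indices the first factor equals $1$, so that $k_i+h_i(k)=\pm\frac14$ modulo $1$. Thus $k+h(k)\in X_{\kappa-1}$, and
\[
\Psi(k)=U(k,h(k))^*\,\Phi(k+h(k))
\]
is a symmetric frame by Lemma~\ref{lem:transport}. The map $(k,h)\mapsto U(k,h)^*\Phi(k+h)$ is smooth near the compact set $\{|h|\le\frac14,\ k+h\in X_{\kappa-1}\}$. The chain rule gives \eqref{eq:symbol}.
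\end{proof}

If $\kappa=d$, then $\Sigma$ is finite, and a dyadic partition of unity shows that $\Psi$ itself satisfies \eqref{eq:upper}. If $\kappa<d$, the Fourier coefficients of $\Psi$ may concentrate along the directions normal to $\Sigma$. We now remove this concentration by a change of gauge. The argument covers both cases.

\subsection{A family of odd phases}

Fix an even $\psi\in C_c^\infty((-1,1)^d)$ with $\psi=1$ on $[-\frac12,\frac12]^d$. For $j\ge4$ put $r=2^{-j}$, and let $\Q_j$ be the set of pairs $q=\{z,-z\}$ with
\[
z\in r\Z^d/\Z^d,\qquad 2r\le D(z)\le7r .
\]
Let $\Q$ be the disjoint union of the $\Q_j$. Choose a representative $z$ of each $q\in\Q_j$ and define on $\T^d$
\[
\varphi_q(k)=\frac\pi2\Bigl[\psi\Bigl(\frac{k-z}r\Bigr)-\psi\Bigl(\frac{k+z}r\Bigr)\Bigr].
\]
Since $\Sigma$ contains the TRIMs, $\dist(z,-z)\ge2D(z)\ge4r$. So the two terms have disjoint supports. These functions have the following properties.

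\begin{itemize}
\item[(a)] $\varphi_q$ is real and odd, $|\partial^\alpha\varphi_q|\le C_\alpha r^{-|\alpha|}$, and $r\le D\le8r$ on $\supp\varphi_q$. The support lies within distance $8r$ of one of the subtori forming $\Sigma$, which we call $S_q$.
\item[(b)] $\#\Q_j\le Cr^{-(d-\kappa)}$. Each support meets a bounded number of other supports, and their scales differ from $r$ by a factor of at most $8$.
\item[(c)] For every $k\notin\Sigma$ there is a $q$ with $\cos\varphi_q(k)=0$.
\end{itemize}
Property (a) is immediate, and (b) follows from it by counting grid points. For (c), choose $j\ge4$ with $3r\le D(k)<6r$, and a grid point $z$ with $\dist(k,z)\le r/2$. Then $q=\{z,-z\}$ belongs to $\Q_j$, and $\varphi_q(k)=\pm\pi/2$.

For any signs $\sigma_q=\pm1$, the function
\begin{equation}\label{eq:gauge}
g=\prod_{q\in\Q}\eu^{\iu\sigma_q\varphi_q}
\end{equation}
is smooth and unimodular on $\T^d\setminus\Sigma$, and $g(-k)=\overline{g(k)}$. Therefore $g\Psi$ is a symmetric Bloch frame. By (c), its average over independent uniform signs is zero. This is the source of the cancellation.

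\subsection{Cancellation at one scale}

\begin{lemma}\label{lem:scale}
Let $\Q'\subset\Q_j$ be a set on which $S_q$ is constant. For $q\in\Q'$ let $b_q$ be a smooth function with values in a fixed finite-dimensional space, supported in $\supp\varphi_q$, with $\norm{\partial^\alpha b_q}\le C_\alpha r^{-|\alpha|}$. Then there are signs such that $B=\sum_{q\in\Q'}\sigma_qb_q$ satisfies
\begin{equation}\label{eq:scale}
\norm{\widehat B(n)}\le C\,r^{(d+\kappa)/2}(1+r|n|)^{-d-1},\qquad n\in\Z^d,
\end{equation}
with $C$ independent of $j$.
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{equation}\label{eq:bq}
\norm{\widehat b_q(n)}\le C\,r^d(1+r|n|)^{-d-2}.
\end{equation}
This settles $j=4$, so let $j\ge5$, and put $L=2^{j-5}=1/(32r)$. After a permutation of coordinates and a translation, we may write $k=(k',k'')\in\T^{d-\kappa}\times\T^\kappa$ with $S_q=\{k''=0\}$. Then $B$ is supported in $|k''|\le8r=1/(4L)$.

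We first control $\widehat B$ on the sublattice $\Lambda=\Z^{d-\kappa}\times L\Z^\kappa$. For each $y\in\Lambda$ and each real coordinate of the target space, form the vector $(\widehat b_q(y))_{q\in\Q'}$. Divide it by a fixed multiple of $r^d(1+r|y|)^{-d-2}$, so that by \eqref{eq:bq} its entries lie in $[-1,1]$. Give it the weight $\lambda=r|y|$. Since $rL=1/32$,
\[
\sum_{y\in\Lambda}\eu^{-r^2|y|^2}\le Cr^{-(d-\kappa)}.
\]
In view of (b), Lemma~\ref{lem:signs} applies with $N_0=Cr^{-(d-\kappa)}$. It provides signs with
\[
\norm{\widehat B(y)}\le C\,r^d(1+r|y|)^{-d-2}\cdot(1+r|y|)\,r^{-(d-\kappa)/2},\qquad y\in\Lambda.
\]
This is \eqref{eq:scale} on $\Lambda$.

To pass to $\Z^d$, fix $\zeta\in C_c^\infty((-\frac12,\frac12)^\kappa)$ equal to $1$ on $[-\frac14,\frac14]^\kappa$, and let $\widehat\zeta$ be its Fourier transform on $\R^\kappa$. Expand $B$ in a Fourier series in $k''$ on the cube $|k''|\le1/(2L)$, and multiply by $\zeta(Lk'')$, which does not change $B$. This yields
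\[
\widehat B(n',n'')=\sum_{\mu\in\Z^\kappa}\widehat B(n',L\mu)\,\widehat\zeta(n''/L-\mu).
\]
We have $1+r|n|\le(1+r|(n',L\mu)|)(1+|n''/L-\mu|)$, and $\widehat\zeta$ decays rapidly. Hence \eqref{eq:scale} holds for all $n$.
\end{proof}

\subsection{Choice of the gauge}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
\emph{Step 1: reduction to finitely many components.}
By compactness there is a finite-rank orthogonal projector $F$ with $\norm{(\Id-F)P(k)}\le1/2$ for all $k$. Then
\[
A=(PFP+\Id-P)^{-1}P
\]
is smooth and periodic, and $AF\Psi=\Psi$. Put $f=F\Psi$. This function has values in a finite-dimensional space and satisfies \eqref{eq:symbol}. Since $\widehat A$ decays rapidly and $g\Psi=A\,(gf)$, it suffices to choose the signs so that $\widehat{gf}$ satisfies \eqref{eq:upper}.

\smallskip\noindent\emph{Step 2: linearization.}
By (b) and greedy colouring, $\Q$ splits into finitely many classes $\Q^1,\dots,\Q^M$, in each of which the supports are pairwise disjoint. Refining the classes, we may assume that $S_q$ is constant on each. Write $\Q^{\le t}$, $\Q^{<t}$ and $\Q^{>t}$ for the corresponding unions of classes. On $\T^d\setminus\Sigma$ put
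\[
f_t=f\prod_{q\in\Q^{\le t}}\eu^{\iu\sigma_q\varphi_q}\prod_{q\in\Q^{>t}}\cos\varphi_q,\qquad0\le t\le M.
\]
Then $f_M=gf$, while $f_0=0$ by (c). The supports in $\Q^t$ are disjoint, and $\eu^{\iu\sigma\varphi}-\cos\varphi=\iu\sigma\sin\varphi$. Therefore
\[
f_t-f_{t-1}=\sum_{q\in\Q^t}\sigma_qb_q,\qquad
b_q=\iu\sin\varphi_q\cdot f\prod_{q'\in\Q^{<t}}\eu^{\iu\sigma_{q'}\varphi_{q'}}\prod_{q'\in\Q^{>t}}\cos\varphi_{q'}.
\]
For $q\in\Q^t$ the function $b_q$ depends only on the signs in $\Q^{<t}$. By (a), (b) and \eqref{eq:symbol}, it satisfies the hypotheses of Lemma~\ref{lem:scale}, with constants independent of those signs.

\smallskip\noindent\emph{Step 3: summation.}
Treat $t=1,\dots,M$ in this order. At stage $t$ the functions $b_q$, $q\in\Q^t$, are already determined. For each $j$ choose the signs on $\Q^t\cap\Q_j$ by Lemma~\ref{lem:scale}. The series for $f_t-f_{t-1}$ converges in $L^1$, since its terms are uniformly bounded and have disjoint supports. With $\gamma=(d+\kappa)/2$, which lies in $(0,d]$, we obtain
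\[
\norm{\widehat{gf}(n)}\le CM\sum_{j\ge4}2^{-j\gamma}(1+2^{-j}|n|)^{-d-1}\le C'(1+|n|)^{-\gamma}.
\]
So $\Xi=g\Psi$ satisfies \eqref{eq:upper}.
\end{proof}

\section{More on the invariant $\kappa$}\label{sec:kappa}

This section proves Theorem~\ref{thm:kappa}.

\subsection{Comparison with coordinate tori}

\begin{lemma}\label{lem:glue}
If every $\T_I$ with $|I|=p$ carries a continuous symmetric frame, then so does $X_p$. The same holds without symmetry.
\end{lemma}

\begin{proof}
We first build a frame on the union of these tori, adding one torus at a time. Let $\Phi$ be a frame on $Y=\T_{I_1}\cup\dots\cup\T_{I_s}$, and let $\Phi'$ be a frame on $\T_I$. On $Y\cap\T_I$ the unitary matrix $u=\Phi'^*\Phi$ satisfies $u(-k)=Ju(k)J^{-1}$. Let $\pi_l\colon\T_I\to\T_{I\cap I_l}$ be the coordinate projection. Define on $\T_I$
\[
u_0=\Id,\qquad u_l=u_{l-1}\cdot\bigl((u_{l-1}^{-1}u)\circ\pi_l\bigr),\quad l=1,\dots,s.
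\]
Each $u_l$ has the same symmetry as $u$. The map $\pi_l$ sends every coordinate subtorus of $\T_I$ into itself. By induction, $u_l=u$ on $\T_{I\cap I_1}\cup\dots\cup\T_{I\cap I_l}$. Hence $\Phi'u_s$ extends $\Phi$ to $Y\cup\T_I$.

Finally, for $h_i(k)=-\frac14\sin2\pi k_i$, the map $k\mapsto k+h(k)$ sends $X_p$ into $\bigcup_{|I|=p}\T_I$. Apply Lemma~\ref{lem:transport}.
\end{proof}

\subsection{Stable triviality}

A \emph{Quaternionic bundle} over a space $Y$ with involution is a complex vector bundle with an antilinear lift of the involution whose square is $-\Id$. The Bloch bundle $E$ is an example. The trivial bundle $\underline\C^m$ is $Y\times\C^m$ with the lift given by $J$. A continuous symmetric frame on $Y$ exists exactly when $E|_Y\cong\underline\C^m$.

\begin{lemma}\label{lem:stable}
Let $Y$ be some $X_p$ or $\T_I$, of dimension at most $2m$. If $E|_Y$ and $\underline\C^m$ have the same class in the Grothendieck group of Quaternionic bundles over $Y$, then they are isomorphic. The same holds for complex bundles without symmetry.
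\end{lemma}

\begin{proof}
The hypothesis gives a unitary isomorphism $E|_Y\oplus\underline\C^N\cong\underline\C^{m+N}$ for some even $N$. Restricting it to $\underline\C^N$ gives an equivariant map from $Y$ to the Stiefel manifold of isometries $\C^N\to\C^{m+N}$, on which the involution is conjugation by $J$. The bundle $E|_Y$ is the orthogonal complement of the range of this map.

The Stiefel manifold $U(m+N)/U(m)$ is $2m$-connected. Its fixed set $Sp((m+N)/2)/Sp(m/2)$ is connected. The space $Y$ has a cell structure with finitely many fixed vertices, whose other cells are permuted freely. So the map is equivariantly homotopic to a constant, cell by cell, and $E|_Y$ is trivial. Without symmetry, only the $2m$-connectedness is needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}(1)]
Lemma~\ref{lem:glue} gives $\kappa\per\ge\nu\per$. Conversely, $X_{|I|}$ contains a translate of $\T_I$. So a frame on $X_{|I|}$ gives one on $\T_I$, by parallel transport along a constant vector. Hence $\kappa\per=\nu\per$.

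If $c_\ell(E)\neq0$, then $\ell\le m$, and $c_\ell(E)$ is non-zero on some $\T_I$ with $|I|=2\ell$. Suppose that $\ell$ is minimal. Then all Chern classes vanish on every $\T_I$ with $|I|<2\ell$. The Chern character is injective on the $K$-theory of a torus, so Lemma~\ref{lem:stable} shows that $E$ is trivial on these tori. Thus $\nu\per=2\ell$.
\end{proof}

\subsection{Evaluation of $\kappa$}

We use the following facts about Atiyah's multiplicative equivariant cohomology theory $KR^*$ \cite{At,Du}.

\begin{itemize}
\item[(K$_1$)] The Grothendieck group of Quaternionic bundles over a compact space $Y$ is naturally isomorphic to $KR^{-4}(Y)$.
\item[(K$_2$)] $KR^q(\mathrm{pt})=KO^q$ is $8$-periodic, and equals $\Z,\Z_2,\Z_2,0,\Z,0,0,0$ for $q=0,-1,\dots,-7$. The two groups $\Z_2$ are generated by $\eta\in KO^{-1}$ and $\eta^2$. On a free orbit, $KR^{-1}$ equals $K^{-1}(\mathrm{pt})=0$.
\item[(K$_3$)] If the ball $B^e\subset\R^e$ carries the involution $-1$, then $KR^q(Y\times B^e,Y\times\partial B^e)\cong KR^{q+e}(Y)$. This isomorphism is multiplication by a Thom class.
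\end{itemize}
The circle $\T$ is $B^1/\partial B^1$ with base point $0$. Let $\beta_i\in KR^{-1}(\T^d)$ be the pull-back of its Thom class under the $i$-th coordinate, and let $\beta_I=\prod_{i\in I}\beta_i$. The class $\beta_i$ vanishes on $\{k_i=0\}$. Iterating (K$_3$) shows that $KR^*(\T_I\times Y)$ is a free $KR^*(Y)$-module with basis $\{\beta_{I'}\}_{I'\subset I}$.

\begin{proof}[Proof of Theorem~\ref{thm:kappa}(2)]
If $\nu=\infty$, there is a continuous symmetric frame on $\T^d$, and $\kappa=\infty$. Otherwise there is none, so $\kappa\le d$, and Lemma~\ref{lem:glue} gives $\kappa\ge\nu$.

Now let $\nu\le2m$. Expand
\[
\xi=[E]-[\underline\C^m]=\sum_{I'}a_{I'}\beta_{I'}\in KR^{-4}(\T^d),\qquad a_{I'}\in KO^{|I'|-4}.
\]
Restriction to $\T_I$ retains the terms with $I'\subset I$. By the definition of $\nu$ we have $a_{I'}=0$ for $|I'|<\nu$. By Lemma~\ref{lem:stable}, $a_I\ne0$ for some $I$ with $|I|=\nu$. Hence $\nu\equiv0,2,3$ or $4\pmod8$ by (K$_2$). Put $p=4\lceil\nu/4\rceil$. Since $m$ is even, $p\le2m$.

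\smallskip\noindent\emph{Step 1: $\kappa\ge\min\{d,p\}$.}
Let $q=\min\{d,p\}-1$. We claim that any product of $q+1$ elements of $KR^{-1}(X_q)$ is zero. Since $q<d$, the space $X_q$ has an invariant triangulation whose simplices are permuted freely. For $0\le i\le q$ let $W_i$ be the union of the closed stars, in the second barycentric subdivision, of the barycentres of the $i$-simplices. These $q+1$ invariant sets cover $X_q$. Each retracts equivariantly onto finitely many free orbits, so $KR^{-1}(W_i)=0$. The factors therefore lift to the groups $KR^{-1}(X_q,W_i)$, and their product lifts to $KR^*(X_q,X_q)=0$. This proves the claim.

Consider a non-zero term $a_{I'}\beta_{I'}$ of $\xi$. If $|I'|\equiv2$ or $3\pmod8$, then $a_{I'}$ is a multiple of $\eta^2$ or $\eta$, respectively. Otherwise $4$ divides $|I'|$. In every case the term is a multiple of a product of $4\lceil|I'|/4\rceil\ge p\ge q+1$ classes of degree $-1$. So $\xi$ vanishes on $X_q$, and Lemma~\ref{lem:stable} gives a continuous symmetric frame on $X_q$.

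\smallskip\noindent\emph{Step 2: $\kappa\le p$ if $p<d$.}
Let $e=p-\nu$, and give the sphere $S^e$ the antipodal involution. The $e$-skeleton of the cube $[-\frac14,\frac14]^{d-\nu}$ is invariant and $(e-1)$-connected. By the extension principle there is a continuous odd map $\gamma$ from $S^e$ to this skeleton. Each $\gamma(x)$ has at least $d-\nu-e=d-p$ coordinates equal to $\pm\frac14$. Placing $\gamma(x)$ in the coordinates outside $I$, we obtain an equivariant map
\[
\Gamma\colon\T_I\times S^e\longrightarrow X_p,\qquad\Gamma(k,x)=(k,\gamma(x)).
\]
As a map into $\T^d$ it is equivariantly homotopic, through $(k,t\gamma(x))$, to the projection onto $\T_I$. Hence $\Gamma^*\xi=a_I\beta_I$, with $a_I$ pulled back to $S^e$.

Suppose that $X_p$ carries a continuous symmetric frame. Then $\Gamma^*\xi=0$, so $a_I$ vanishes in $KR^{\nu-4}(S^e)$. But the sequence
\[
KR^{\nu-4}(B^{e+1},S^e)\longrightarrow KR^{\nu-4}(\mathrm{pt})\longrightarrow KR^{\nu-4}(S^e)
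\]
is exact. By (K$_3$) its first group is $KO^{\nu-4+e+1}=KO^{p-3}$, which is zero because $4$ divides $p$. So $a_I=0$, a contradiction.

Together with $\kappa\le d$, the two steps prove \eqref{eq:formula}.
\end{proof}

\appendix

\section{Choosing the signs}\label{sec:signs}

We use the partial colouring lemma of Lovett and Meka \cite[Theorem~4]{LM} in the following form.

\begin{theorem}[Lovett--Meka]\label{thm:LM}
Let $v_1,\dots,v_s\in\R^n$ and $x_0\in[-1,1]^n$. Let $c_1,\dots,c_s\ge0$ satisfy $\sum_i\eu^{-c_i^2/16}\le n/16$. Then there is an $x\in[-1,1]^n$, with at least $n/2$ coordinates equal to $\pm1$, such that $|\langle x-x_0,v_i\rangle|\le c_i\norm{v_i}_2$ for all $i$.
\end{theorem}

In \cite{LM} these coordinates are within an arbitrarily small $\delta$ of $\pm1$. The form above follows by compactness. The usual iteration gives a weighted version of Spencer's theorem \cite{Sp}.

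\begin{lemma}\label{lem:signs}
Let $(v_i)$ be a countable family in $[-1,1]^N$. Let $\lambda_i\ge0$ and $N_0\ge N$ satisfy $\sum_i\eu^{-\lambda_i^2}\le N_0$. Then there is a $\sigma\in\{\pm1\}^N$ with
\[
|\langle\sigma,v_i\rangle|\le C(1+\lambda_i)\sqrt{N_0}\qquad\text{for all }i,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
There are finitely many $\sigma$, so it suffices to treat finite families. Start from $x=0$. If $n\ge1$ coordinates of $x$ differ from $\pm1$, apply Theorem~\ref{thm:LM} to these coordinates, with
\[
c_i=4\bigl(\lambda_i^2+\log(16N_0/n)\bigr)^{1/2}.
\]
This is allowed, because $\sum_i\eu^{-c_i^2/16}=\frac n{16N_0}\sum_i\eu^{-\lambda_i^2}\le\frac n{16}$. The step changes $\langle x,v_i\rangle$ by at most $c_i\sqrt n$.

After $l$ steps we have $n\le2^{-l}N_0$, so the process ends at some $\sigma\in\{\pm1\}^N$. The function $n\mapsto n\log(16N_0/n)$ is increasing on $(0,N_0]$. Therefore
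\[
|\langle\sigma,v_i\rangle|\le4\sqrt{N_0}\sum_{l\ge0}2^{-l/2}\Bigl(\lambda_i+\sqrt{\log(16\cdot2^l)}\Bigr)\le C(1+\lambda_i)\sqrt{N_0}.\qedhere
\]
\end{proof}

\end{document}
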